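# Sharp Limits on the Use of Surrogate Markers to Improve Power

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small study that records both surrogate markers and a primary outcome is often expected to let a later trial test a treatment from the markers alone, with more power than the outcome would give. Existing tests obtain this gain by restricting how the new treatment can act on the markers. In this paper, we determine when the gain is possible without such a restriction, assuming that the outcome regression is monotone in $d$ markers and transports between studies. For a trial with $N$ patients per arm and $d\le3$, we construct a test that controls type I error uniformly and has, at regular local alternatives, the power of an oracle who knows the regression. It needs a validation study of size $n\to\infty$ for one marker, $n\gg(\log N)^{9/2}$ for two, and $n\gg N^{7/8}$ for three. All three orders are sharp. Below the last two, no valid test has limiting power above its level. With four or more markers, no valid marker-only test has nontrivial power when $n\ll N^{1+d/4}$. In that range, if the trial also records outcomes, knowing that the surrogate is perfect adds no power to an analysis that makes no surrogacy assumption.

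## 1 Introduction

Primary outcomes in clinical trials are often slow, costly and noisy. A surrogate marker that carries the treatment effect can be measured sooner and may vary less. This suggests learning the relation between marker and outcome in a modest Phase 2 study, and then running a larger Phase 3 trial on the marker alone. Such a plan is useful only if the Phase 3 test rarely declares a benefit when there is none on the primary outcome.

Prentice (1989) formalized the notion of a valid surrogate. Much later work measures the proportion of the treatment effect that a marker explains (Freedman et al., 1992; Wang and Taylor, 2002; Parast et al., 2016). Wang et al. (2022) turned attention to power. They estimate a transformation of the marker and define its relative power (RP), the ratio of the power of a test on the transformed marker to that of a test on the outcome. They find that RP can be well above 1. Tests that carry an estimated regression into a new trial were developed by Parast et al. (2019, 2023) and Knowlton and Parast (2025).

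These tests assume a monotone regression, and they also assume that treatment can only move the marker in the favourable direction. With a strictly increasing regression, no benefit then forces equal marker distributions, so errors in the estimated transformation are harmless. But a new treatment may improve one marker and worsen another, or help some patients and harm others.

A second line of work derives efficient estimators and efficiency bounds, with a surrogacy assumption (Athey et al., 2019; Chen and Ritzwoller, 2023) or without one (Kallus and Mao, 2025). Attaining these bounds rests on overlap and on convergence rates for nuisance estimates. Recent papers address unidentified counterfactual dependence (M. Liu et al., 2026) and uncertain surrogacy (Y. Liu et al., 2026). To our knowledge, none of this work determines how much outcome data a uniformly valid test needs in order to realize the promised RP.

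In this paper, we answer that question under monotonicity, with no restriction on the effect of treatment on the markers. Let $n$ be the size of the validation study and $N$ the size of each trial arm.

| Markers | Oracle power is attained if | Limit for every valid marker-only test |
|---|---|---|
| $d=1$ | $n\to\infty$ | no oracle power if $n$ is bounded |
| $d=2$ | $n\gg(\log N)^{9/2}$ | trivial power if $n\ll(\log N)^{9/2}$ |
| $d=3$ | $n\gg N^{7/8}$ | trivial power if $n\ll N^{7/8}$ |
| $d\ge4$ | not determined here | trivial power if $n\ll N^{1+d/4}$ |

We also treat trials that record the outcome. There, a perfect monotone surrogate can give a limiting RP above 1 if and only if $d\le3$.

Our test subtracts a bound on bias, as in Armstrong and Kolesár (2021). The bound is estimated by quadratic statistics, an idea used by Robins and van der Vaart (2006) and L. Liu et al. (2020). Tang and Yang (2023) use related multiscale statistics for two-sample testing.

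Our lower bounds use the second moment method (Ingster and Suslina, 2003), correlated perturbations of two nuisance functions (Robins et al., 2009), and antichains (Han et al., 2019). For two markers we hide a signal along a random curve, in the spirit of Arias-Castro et al. (2008). The curve is adapted from the lower bound for planar matching (Shor, 1986; Talagrand, 2021). What is new is the way the two studies interact: each hides part of the bias, at a different scale, and this produces the thresholds above.

## 2 Identifying the Power Available from a Surrogate

### 2.1 Notation, Setting, and Assumptions

Let $S\in[0,1]^d$ be the markers and $Y\in[0,1]$ the primary outcome, with larger values preferred. There are two independent studies.

The validation study provides $n=n(N)$ independent copies of $(S,Y)$, with $S\sim Q$ and $E(Y\mid S=s)=m(s)$.

The trial has $N$ independent patients in each arm $a\in\{0,1\}$, with $S\sim P_a$ and $E(Y\mid S=s)=m_a(s)$. Markers are recorded for everyone. Outcomes are recorded for the first $N'=\lfloor\pi N\rfloor$ patients in each arm, where $\pi\in[0,1]$ is fixed. A marker-only trial has $\pi=0$.

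With $D=P_1-P_0$, the treatment effects on $Y$ and on a transformation $g(S)$ are
$$\Delta=\int m_1\,dP_1-\int m_0\,dP_0,\qquad \Delta_g=\int g\,dD.$$
The model consists of all laws satisfying two conditions:

- (C1) $m:[0,1]^d\to[0,1]$ is Borel and nondecreasing in each coordinate.
- (C2) $m_0\le m\le m_1$.

Thus $\Delta\ge\Delta_m$, while $Q$, $P_0$ and $P_1$ are arbitrary. The surrogate is *perfect* if $Y$ has the same conditional law $F(\cdot\mid s)$ in the validation study and in both arms.

Fix $\alpha\in(0,1/2)$ and let $z=\Phi^{-1}(1-\alpha)$. A sequence of tests $\phi_N$ is *valid* if
$$\limsup_{N\to\infty}\ \sup_{\Delta\le0}E\phi_N\le\alpha,$$
where the supremum is over the model.

We evaluate power at *regular alternatives*. These are sequences of laws with the following properties.

- (R1) The surrogate is perfect, $F$ does not depend on $N$, and $m$ is Lipschitz. For some $\lambda>0$, $v(s):=\operatorname{var}(Y\mid S=s)\ge\lambda$, and $m(s')-m(s)\ge\lambda\|s'-s\|_1$ whenever $s\le s'$.
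- (R2) $Q$ has a density bounded away from $0$ and $\infty$, uniformly in $N$.
- (R3) $P_a$ has a density $p_a$ with $\sup|p_a-p|=O(N^{-1/2})$, for a fixed positive Lipschitz density $p$. Moreover, $\sqrt N\Delta\to\tau>0$.

For example, (R1) holds for a binary outcome following a logistic model with positive slopes. Validity is required whether or not (R1)–(R3) hold.

### 2.2 Sharp Thresholds for the Validation Study

Define
$$\sigma^2=2\operatorname{var}_p m(S),\qquad \sigma_\pi^2=\sigma^2+\frac2\pi E_p\,v(S).$$
An oracle who knows $m$ and compares the means of $m(S)$ has limiting power $\Phi(\tau/\sigma-z)$. The variance $\sigma_\pi^2$ is the efficiency bound without any surrogacy assumption (Kallus and Mao, 2025). In particular, $\sigma_1^2=2\operatorname{var}(Y)$. Let
$$n_1=1,\qquad n_2=(\log N)^{9/2},\qquad n_3=N^{7/8},\qquad n_d=N^{1+d/4}\quad(d\ge4).$$

**Theorem 1.** *Let $d\le3$ and $n/n_d\to\infty$. The statistic $\hat L$ in (2), which uses no trial outcomes, satisfies $\limsup_N\sup P(\hat L>\Delta)\le\alpha$ over the whole model. Hence rejecting when $\hat L>0$ is valid. At every regular alternative,*
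$$P(\hat L>0)\to\Phi(\tau/\sigma-z).$$
*No valid test has larger limiting power, for any $d$, $n$ or $\pi$.*

**Theorem 2.** *Let $\pi=0$, and fix any valid test and any regular alternative. If $d\ge2$ and $n/n_d\to0$, then $\limsup E\phi_N\le\alpha$. If $d=1$ and $n$ is bounded, then $E\phi_N$ does not converge to $\Phi(\tau/\sigma-z)$.*

**Theorem 3.** *Let $d\ge4$, $\pi>0$ and $n/n_d\to0$. At every regular alternative, every valid test satisfies*
$$\limsup E\phi_N\le\Phi(\tau/\sigma_\pi-z).$$

The proofs are in the Supplementary Materials.

**Remark 1.** The impossibility statements use validity only over perfect surrogates whose marker densities are bounded above and below. They therefore do not arise from direct effects, failed transport or poor overlap. They also apply to tests tailored to the particular alternative.

**Remark 2.** The exponent $7/8$ can be explained informally. The validation study cannot distinguish $m$ from a random monotone staircase with steps of size $\delta\ll n^{-2/(d+4)}$. A treatment that moves patients across the steps, within layers of thickness $h\le\delta$, changes $\Delta$ by order $h$. Because the steps have unknown locations, the trial misses this movement when $N^2h^{d+2}/\delta^2$ is small. For $d=3$ and $h\asymp N^{-1/2}$, both requirements can be met when $n\ll N^{7/8}$.

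## 3 Constructing an Optimal Test

### 3.1 Estimating the Transformation

Let $d\le3$. Since $N/n_d\to\infty$, we may discard validation patients and assume $n\le N$. Put
$$K=\lfloor n^{2/(d+4)}\rfloor,\qquad\delta=1/K,\qquad\gamma=(n_d/n)^{1/28}.$$
Then $\gamma\to0$ and $\gamma\sqrt N\to\infty$. We take $N$ large enough that $K\ge3$ and $\gamma\le1$.

Partition $[0,1]^d$ into equal cubes $I_i$, $i\in\{1,\dots,K\}^d$. Let $\mathcal I_1$ consist of the *inner* cubes, those with $2\le i_k\le K-1$ for all $k$. Group the other cubes according to the first coordinate $k$ with $i_k\in\{1,K\}$ and the value of that $i_k$. This gives a family $\mathcal I_2$ of $2d$ boxes, each of volume at most $\delta$.

Let $r$ be half the smallest number of validation patients in a cube, rounded down. If $r=0$, set $\hat L=-\infty$. Otherwise, let $Y_i'$ and $Y_i''$ be the mean outcomes of the first $r$ and the next $r$ patients in $I_i$. Set $\hat g=Y_i'$ on each inner cube $I_i$, and $\hat g=0$ elsewhere.

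Monotonicity bounds the variation of $m$ within a cube by the difference between its two diagonal neighbours. With $\mathbf 1=(1,\dots,1)$, we therefore define
$$\hat V=\sum_{i\text{ inner}}(Y'_{i+\mathbf 1}-Y'_{i-\mathbf 1})(Y''_{i+\mathbf 1}-Y''_{i-\mathbf 1}),\qquad
\hat\Omega^2=\hat V_++\frac1\gamma\Big(\frac{4dK^{d-1}}r+\frac{K^d}{r^2}\Big)^{1/2}.$$

### 3.2 Bounding the Imbalance between Arms

Let $\mathcal I$ be a family of disjoint boxes and let $M=2^J$. For $0\le j\le J$, let $\mathcal C_j$ be the cells obtained by cutting every side of every box into $2^j$ equal parts. Write $I_c$ for the box containing the cell $c$. Put
$$a_j=2^{j(3d-2)/4},\qquad b_j=2^{j(d-2)/4},\qquad\Lambda=\sum_{j=0}^Jb_j.$$
Let $\Psi$ be the vector with coordinates

- $(\Lambda a_j)^{1/2}D(c)$, for $c\in\mathcal C_j$ and $0\le j\le J$;
- $M^{-1}P_0(I)$, for $I\in\mathcal I$;
- $M^{(d-1)/2}\{P_0(c)-M^{-d}P_0(I_c)\}$, for $c\in\mathcal C_J$.

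We need an upper confidence limit for its Euclidean norm $T=\|\Psi\|$.

Define $\Psi_i$ by replacing $P_0$ and $P_1$ with point masses at the markers of the $i$th control and the $i$th treated patient. These vectors are independent and identically distributed with mean $\Psi$, and
$$\|\Psi_i\|^2\le k_*:=2\Lambda\sum_ja_j+1+M^{d-1}.$$
Let $U_1$ and $U_2$ be the averages of $\langle\Psi_i,\Psi_l\rangle$ and $\langle\Psi_i,\Psi_l\rangle^2$ over $i\ne l$. Set
$$\hat T^2=2(U_1)_++\frac8{\gamma N}\Big\{(2U_2)^{1/2}+\frac{8k_*}{\gamma N}\Big\}.\tag{1}$$

We compute $\hat T_1$ from $\mathcal I_1$ and $\hat T_2$ from $\mathcal I_2$. For $d\le2$, take $M=\delta N$ in both. For $d=3$, take $M=N^{1/4}$ for $\mathcal I_1$ and $M=\delta N^{3/4}$ for $\mathcal I_2$. In each case, round $M$ up to a power of two.

### 3.3 Final Inference for $\Delta$

Let $\hat\Delta_{\hat g}$ be the difference between the arm means of $\hat g(S)$. Let $\hat\sigma^2$ be $\gamma$ plus the sum of the two sample variances of $\hat g(S)$. The lower confidence limit is
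$$\hat L=\hat\Delta_{\hat g}-\frac{z\hat\sigma}{\sqrt N}-(2d+1)\hat\Omega\hat T_1-(2d)^{3/2}\hat T_2.\tag{2}$$
In Appendix A, we show that the last two terms cover the bias under every law in the model. In Appendix B, we show that they are $o_p(N^{-1/2})$ at regular alternatives. No smoothness or overlap constant enters the procedure.

## 4 Using the Thresholds to Assess Relative Power and Design a Trial

Following Wang et al. (2022), define the limiting RP of a test as its limiting power divided by $\Phi(\tau/\sigma_1-z)$, the power of the usual comparison of mean outcomes.

**Corollary.** *Consider a single trial with $\pi=1$ and no validation study. Assume a perfect surrogate satisfying (C1), and require validity over that model. If $d\le3$, the largest limiting RP at a regular alternative is*
$$\frac{\Phi(\tau/\sigma-z)}{\Phi(\tau/\sigma_1-z)}>1,$$
*and one test attains it at all regular alternatives while using only $o(N)$ outcomes. If $d\ge4$, no valid test has limiting RP above 1 at any regular alternative.*

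To see this for $d\le3$, set aside $\lceil N^{15/16}\rceil$ patients per arm. Use the controls among them as the validation study, and apply Theorem 1 to the remaining patients. The upper limits follow from Theorems 1 and 3 and Remark 1.

When Theorem 1 applies, the marker-only trial needs asymptotically a fraction $\operatorname{var}\{m(S)\}/\operatorname{var}(Y)$ of the sample size of an outcome trial. A validation study of size $n\to\infty$ supports this saving for any $N$ with one marker, for $\log N\ll n^{2/9}$ with two, and for $N\ll n^{8/7}$ with three.

## 5 Discussion

Whether a surrogate can improve power depends on the number of markers and on the size of the validation study, even when the surrogate is perfect. With up to three markers, monotonicity is enough to obtain the full gain from relatively few outcomes. With four or more, a gain requires a further assumption or a validation study far larger than the trial. Possible assumptions include a parametric regression or a known direction of the effect on the markers.

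These results have limitations. They are asymptotic, and the constants in (2) were chosen for ease of proof, so the test will be conservative at ordinary sample sizes. We have not determined the best power when $n\asymp n_d$, or whether $n\gg n_d$ suffices for $d\ge4$. The least favourable regressions have small jumps, so imposing smoothness under the null may change the thresholds. Finally, (C2) remains an assumption that marker data cannot check.

# Supplementary Materials

Constants in $\lesssim$ may depend on $d$, on the alternative and on fixed parameters, but not on $N$.

## A Validity of the Confidence Limit

**Lemma 1.** *Suppose that on each box $I\in\mathcal I$ the function $f$ is nondecreasing, and that both $|f|$ and its oscillation $\sup_If-\inf_If$ are at most $\omega_I$. Then*
$$\sum_I\int_If\,dD\ge-2d\,\|\omega\|\,T,\qquad\text{where }\|\omega\|^2=\sum_I\omega_I^2.$$

*Proof.* Let $o_c$ be the oscillation of $f$ on a cell $c$. The level-$j$ cells of a box split into at most $d2^{j(d-1)}$ diagonals $c,c+\mathbf 1,\dots$. Along a diagonal, every point of a cell lies below every point of the next. Hence, summing over level-$j$ cells,
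$$\sum_{c\subset I}o_c\le d2^{j(d-1)}\omega_I,\qquad\sum_{c\subset I}o_c^2\le d2^{j(d-1)}\omega_I^2.\tag{3}$$

Let $f_j$ equal the infimum of $f$ on each cell of $\mathcal C_j$, and put $f_{-1}=0$. The function $f_j-f_{j-1}$ is constant on these cells. For $j\ge1$, it lies between zero and the oscillation on the parent cell. By (3), its squared values sum to at most $2d\,2^{j(d-1)}\|\omega\|^2$, and this also holds for $j=0$. Since $a_jb_j=2^{j(d-1)}$, two applications of Cauchy–Schwarz give
$$\Big|\int f_J\,dD\Big|\le(2d)^{1/2}\|\omega\|\Big\{\Lambda\sum_ja_j\sum_{c\in\mathcal C_j}D(c)^2\Big\}^{1/2}.$$

Next, $\int(f-f_J)\,dD\ge-\sum_{c\in\mathcal C_J}o_cP_0(c)$. Add and subtract $M^{-d}P_0(I_c)$, and use (3). The sum is at most
$$\frac dM\|\omega\|\Big\{\sum_IP_0(I)^2\Big\}^{1/2}+d^{1/2}\|\omega\|\Big[M^{d-1}\sum_c\{P_0(c)-M^{-d}P_0(I_c)\}^2\Big]^{1/2}.$$
The three bounds involve the three blocks of $\Psi$. Their sum is at most $(d^2+3d)^{1/2}\|\omega\|T\le2d\|\omega\|T$. ∎

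**Lemma 2.** *Let $H^2=E\langle\Psi_1,\Psi_2\rangle^2$. For all $P_0$ and $P_1$,*
$$P(T>\hat T)\le2\gamma,\qquad E\hat T^2\lesssim\gamma^{-2}(T^2+H/N+k_*/N^2).$$

*Proof.* The matrix $E\Psi_1\Psi_1^{\sf T}$ has Frobenius norm $H$, so $E\langle\Psi_1,\Psi\rangle^2\le T^2H$. We have $EU_1=T^2$, and the variance formula for a U-statistic gives
$$\operatorname{var}U_1\le4T^2H/N+4H^2/N^2.$$
By Chebyshev's inequality, $|U_1-T^2|\le T^2/2+4H/(\gamma N)$ with probability at least $1-\gamma$. On this event, $T^2\le2U_1+8H/(\gamma N)$.

Apply the same argument to $\Psi_i\otimes\Psi_i$, using $E\langle\Psi_1,\Psi_2\rangle^4\le k_*^2H^2$. With probability at least $1-\gamma$, we get $H^2\le2U_2+8k_*H/(\gamma N)$. This implies $H\le(2U_2)^{1/2}+8k_*/(\gamma N)$, which proves the first claim. The second follows from (1), the variance bound and $EU_2=H^2$. ∎

We now prove coverage. Condition on the validation markers and assume $r\ge1$. Let $m_i'$ and $m_i''$ be the conditional means of $Y_i'$ and $Y_i''$. For inner $i$, write $(\nabla u)_i=u_{i+\mathbf 1}-u_{i-\mathbf 1}$.

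By (C1), the oscillation $\omega_i$ of $m$ on $I_i$ is at most $(\nabla m')_i$ and at most $(\nabla m'')_i$. Therefore
$$\|\omega\|^2\le V:=\langle\nabla m',\nabla m''\rangle=E\hat V.$$
The entries of $\nabla m'$ lie in $[0,1]$ and sum to at most 2 along each diagonal. Thus $\|\nabla m'\|^2\le2dK^{d-1}$, and likewise for $m''$.

The errors $Y_i'-m_i'$ and $Y_i''-m_i''$ are independent, with variances at most $1/(4r)$, and $\nabla$ has operator norm at most 2. Expanding $\hat V-V$ into two linear terms and one bilinear term, which are uncorrelated, gives
$$\operatorname{var}\hat V\le4dK^{d-1}/r+K^d/r^2.\tag{4}$$
Hence $\|\omega\|\le\hat\Omega$ with probability at least $1-\gamma$.

Now write
$$\Delta_m-\Delta_{\hat g}=\sum_{i\text{ inner}}\int_{I_i}(m-m_i')\,dD+\sum_{i\text{ inner}}(m_i'-Y_i')D(I_i)+\sum_{I\in\mathcal I_2}\int_Im\,dD.$$
By Lemma 1, the first sum is at least $-2d\|\omega\|T_1$ and the third is at least $-(2d)^{3/2}T_2$. The second has mean zero and variance at most $T_1^2/r$. Since $\hat\Omega^2\ge1/(\gamma r)$, it is at least $-\hat\Omega T_1$ with probability at least $1-\gamma$. By Lemma 2 and (C2), outside an event of probability at most $6\gamma$, either $r=0$ or
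$$\Delta\ge\Delta_{\hat g}-(2d+1)\hat\Omega\hat T_1-(2d)^{3/2}\hat T_2.$$

Finally, condition on the whole validation study, so that $\hat g$ is a fixed function into $[0,1]$. Let $\sigma_g^2=N\operatorname{var}\hat\Delta_{\hat g}$. Then $\hat\sigma^2\ge\sigma_g^2+\gamma/2$, except with probability $O(1/(\gamma^2N))$. Consider the event
$$\sqrt N(\hat\Delta_{\hat g}-\Delta_{\hat g})>z(\sigma_g^2+\gamma/2)^{1/2}.$$
If $\sigma_g\ge\gamma$, the Berry–Esseen theorem bounds its probability by $\alpha+O(1/(\gamma\sqrt N))$. If $\sigma_g<\gamma$, Chebyshev's inequality bounds it by $2\gamma/z^2$. All these bounds are uniform over the model, so $\sup P(\hat L>\Delta)\le\alpha+o(1)$.

## B Power of the Proposed Test

Fix a regular alternative. Chernoff's inequality and a union bound give $r\gtrsim n\delta^d\ge K^{(4-d)/2}$ with probability tending to one. Since $m$ is Lipschitz, $V\lesssim K^{d-2}$. By (4),
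$$\hat\Omega=O_p\big(\gamma^{-1/2}K^{(d-2)_+/2}\big).$$

Suppose that $\mathcal I$ has $q$ boxes of volume at most $u$, and that $p_0$ oscillates by $O(o)$ on each. For $\mathcal I_1$ we have $q\le K^d$, $u=\delta^d$ and $o=\delta$. For $\mathcal I_2$ we have $q=2d$, $u=\delta$ and $o=1$. Put $\Gamma^2=\Lambda(\sum_jb_j^2)^{1/2}$.

By (R3), $\sum_{c\in\mathcal C_j}D(c)^2\lesssim qu^22^{-jd}/N$, and so
$$T^2\lesssim qu^2(\Lambda/N+M^{-2}+o^2/M).$$

To bound $H$, note that $|\langle\Psi_1,\Psi_2\rangle|$ is bounded by a constant times a sum, over four pairs of independent patients, of
$$\Lambda\sum_ja_j\,1\{\text{the pair shares a cell of }\mathcal C_j\}.$$
These events are nested and have probabilities $\lesssim qu^22^{-jd}$. Since $a_j$ grows geometrically and $a_j^22^{-jd}=b_j^2$, we obtain $H\lesssim\Gamma^2q^{1/2}u$.

Because $\Lambda\le\Gamma^2$ and $qu\lesssim1$, Lemma 2 gives $\sqrt N\hat T=O_p(\mathcal B/\gamma)$, where
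$$\mathcal B=\Gamma q^{1/4}u^{1/2}+(Nq)^{1/2}u\,(M^{-1}+oM^{-1/2})+(k_*/N)^{1/2}.$$
We evaluate $\mathcal B$ for the two families, using $N\ge K^{(d+4)/2}$.

*One marker.* Here $\Gamma\asymp1$ and $k_*\asymp M^{1/4}$. Thus
$$\mathcal B_1+\mathcal B_2\lesssim\delta^{1/4}+(\delta N)^{-1/2}+N^{-3/8}\lesssim n^{-1/10}.$$

*Two markers.* Here $\Gamma\lesssim(\log N)^{3/4}$ and $k_*\lesssim M\log N$. Thus
$$\mathcal B_1+\mathcal B_2\lesssim\delta^{1/2}(\log N)^{3/4}\asymp(n_2/n)^{1/6}.$$

*Three markers.* Here $\Gamma\asymp M^{1/4}$ and $k_*\asymp M^2$. Put $x=\delta N^{1/4}\asymp(n_3/n)^{2/7}$, and note that $x\ge N^{-1/28}$. Then
$$K^{1/2}\mathcal B_1\lesssim x^{1/4}+x+x^2N^{-1/8}+x^{-1/2}N^{-1/8}\lesssim x^{1/4},\qquad\mathcal B_2\lesssim x^{3/4}+x^{1/2}+x.$$

In every case, $K^{(d-2)_+/2}\mathcal B_1+\mathcal B_2\lesssim(n_d/n)^{1/14}=\gamma^2$. The last two terms of (2) are therefore $O_p(\gamma^{1/2}N^{-1/2})$.

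Also $\int(\hat g-m)^2=O_p(\delta+1/r)$, so $\sqrt N\Delta_{\hat g}\to\tau$ and $\hat\sigma\to\sigma$ in probability. The central limit theorem, applied conditionally on the validation study, gives $P(\hat L>0)\to\Phi(\tau/\sigma-z)$.

## C General Limits on Power

### C.1 The Oracle Bound and the Case of One Marker

We use the following standard consequence of the likelihood expansion and the Neyman–Pearson lemma (van der Vaart, 1998, Chapters 7 and 15). Suppose two product laws differ in $O(N)$ factors, with density ratios $1+u_i$. Suppose also that $\sup|u_i|=O(N^{-1/2})$ and $\sum Eu_i^2\to s^2>0$. Then the log likelihood ratio is asymptotically $N(-s^2/2,s^2)$. A test of limiting level $\alpha$ under either law has limiting power at most $\Phi(s-z)$ under the other.

Fix a regular alternative, let $\bar m=\int mp$, and define
$$p_a^t=p_a-(2a-1)\,tN^{-1/2}(m-\bar m)p.\tag{5}$$
These marker densities lower $\sqrt N\Delta$ by $t\sigma^2$. The choice $t=\sqrt N\Delta/\sigma^2$ gives a null law with $s=\tau/\sigma$. This completes the proof of Theorem 1.

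Suppose now that $n$ is bounded and that a valid test attains this bound. Let $Z$ be the oracle statistic, $\sqrt N/\sigma$ times the difference between the arm means of $m(S)$. The log likelihood ratio above is an affine function of $Z$, up to $o_p(1)$. The equality case of the Neyman–Pearson lemma then gives $\phi_N-1\{Z>z\}\to0$ in probability.

Put $\rho(s,y)=\{y-m(s)\}/v(s)$. For small $c>0$, the conditional law $(1+cm^2\rho)F$ has the monotone mean $m+cm^2$. Let $m^\perp\ne0$ be the residual of $m$ after projection on $1$ and $m+cm^2$ in $L^2(p)$. Use this conditional law in both studies, with marker densities $p$ and $p(1+N^{-1/2}m^\perp)$ in the two arms.

The resulting law has $\Delta=0$. It is contiguous to the alternative because $n$ is bounded, and under it $Z$ has a positive limiting mean. The test therefore has limiting size above $\alpha$, a contradiction. This proves Theorem 2 for $d=1$.

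### C.2 Mixtures of Perfect Surrogates

Keep $F$ and $Q$ from a regular alternative. Let $p_0,p_1$ be its marker densities or those in (5). In the rest of the paper, $K\to\infty$ and $\delta=1/K\ge N^{-1/2}$ are chosen afresh.

Fix $\varepsilon\in(0,1/2)$. The *core* of a cube $I$ of side $\delta$ is the concentric cube of side $(1-2\varepsilon)\delta$. On $I$, put $\kappa(s)=\min\{1,\operatorname{dist}(s,\partial I)/(\varepsilon\delta)\}$.

Independently in each cube we will draw a set $\mathcal U$ and a function $\eta$ such that:

- $1_{\mathcal U}$ is nondecreasing on the cube, and $\varpi(s)=P(s\in\mathcal U)$ is $(C_1/\delta)$-Lipschitz there in the $\ell_1$ norm;
- $\eta$ is supported in the core, $|\eta|\le1$, $\int_I\eta=0$, and $E\eta(s)=0$.

Define
$$\psi=b\,\kappa\,(1_{\mathcal U}-\varpi),\qquad b=\lambda\delta/(C_1+1/\varepsilon).$$
Then $E\psi=0$. For $s\le s'$ in one cube, $\psi(s')-\psi(s)\ge-\lambda\|s'-s\|_1$. Since $\psi$ vanishes on the faces of the cubes, this inequality extends along segments to all $s\le s'$. By (R1), $m+\psi$ is nondecreasing.

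Consider the random law with conditional outcome law $(1+\psi\rho)F$ in both studies and marker densities $p_a+A_a\eta$. Here $A_a$ is deterministic and constant on each cube, with $|A_a|\le\frac12\inf p$. For large $N$, this is a perfect surrogate with monotone regression $m+\psi$.

Let $\bar{\mathbb P}$ be the product law obtained by averaging the density of each observation separately. It retains the original validation law and the marker densities $p_a$. A recorded trial outcome has conditional law
$$(1+N^{-1/2}e_{aN}\rho)F,\qquad e_{aN}=\sqrt N\,A_aE(\eta\psi)/p_a.$$
Thus averaging creates a direct effect $N^{-1/2}e_{aN}$, which is unobserved when $\pi=0$.

**Lemma 3.** *Suppose that:*

1. *$(n+N')^2\delta^{d+4}\to0$, and the $e_{aN}$ are uniformly bounded if $\pi>0$;*
2. *$|\int_I\eta(m+\psi)|\lesssim\delta^dN^{-1/2}$ on every cube;*
3. *$\sum_I(Ee^{2X_I}-1)\to0$, where $X_I=N\int_I\eta\eta'w$, for an independent copy $\eta'$ and any uniformly bounded deterministic weights $w$;*
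4. *$\limsup\{\sqrt N\int m(p_1-p_0)+\int(e_{1N}p_1-e_{0N}p_0)\}<0$.*

*Then every valid test has limiting rejection probability at most $\alpha$ under $\bar{\mathbb P}$.*

*Proof.* The treatment effect of the random law is
$$\tilde\Delta=\int m(p_1-p_0)+\sum_I\int_I\{\psi(p_1-p_0)+(A_1-A_0)\eta(m+\psi)\}.$$
The expression in condition 4 is $\sqrt NE\tilde\Delta$. Independence and condition 2 give $\operatorname{var}\tilde\Delta\lesssim\delta^d/N$. So $\tilde\Delta<0$ with probability tending to one, and a valid test rejects with probability at most $\alpha+o(1)$ under the mixture of these laws.

It remains to compare the mixture with $\bar{\mathbb P}$. For one observation, let $f$ and $f'$ be two independent draws of its random density, with mean $\bar f$. The second moment of the likelihood ratio is
$$E\prod_{\text{obs}}\Big\{1+\int\frac{(f-\bar f)(f'-\bar f)}{\bar f}\Big\}\le E\exp\sum_{\text{obs}}\int\frac{(f-\bar f)(f'-\bar f)}{\bar f}.$$

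A validation patient contributes $\int\psi\psi'/v\,dQ$ to the exponent. A trial patient without an outcome contributes $\int A_a^2\eta\eta'/p_a$. For a trial patient with an outcome, take densities relative to $F(dy\mid s)\,ds$. Then
$$f-\bar f=A_a\eta+R\rho,\qquad R=p_a\psi+A_a\{\eta\psi-E(\eta\psi)\}.$$
Here $ER=0$ and $|R|\lesssim\delta$. The cross terms between $\eta$ and $R$ carry the factor $\int\rho/\bar f\,dF$, which is $O(N^{-1/2})=O(\delta)$ because $\int\rho\,dF=0$.

The exponent is therefore $\sum_I(X_I+Z_I)$, with independent summands. The term $X_I$ has the form in condition 3, while $EZ_I=0$ and $|Z_I|\lesssim(n+N')\delta^{d+2}$. By Cauchy–Schwarz and Hoeffding's lemma, the second moment is at most
$$\exp\{C(n+N')^2\delta^{d+4}\}\prod_I(Ee^{2X_I})^{1/2}\to1.$$
Hence the total variation distance tends to zero. ∎

## D Lower Bounds for Three or More Markers

Since $n/n_d\to0$, we can choose $\delta\to0$ with
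$$N^{-1/4}\ll\delta\ll(n+1)^{-2/7}\quad(d=3,\ \pi=0),\qquad N^{-1/2}\ll\delta\ll(n+N)^{-2/(d+4)}\quad(d\ge4).$$
Then $(n+N')^2\delta^{d+4}\to0$. For a large constant $C_0$, put $M=\lceil\delta\sqrt N/C_0\rceil$ and $h=\delta/M$. Thus $M\to\infty$ and $h\sim C_0N^{-1/2}$.

**Construction.** Translate a cube to $[0,\delta)^d$. Draw $\zeta$ uniformly from $(0,1)^d$, and give $s$ the cell index $c(s)=\lfloor s/h-\zeta\rfloor$. Its level $|c(s)|=\sum_kc_k(s)$ is one of the $L=dM+1$ integers from $-d$ to $d(M-1)$. Draw $\ell$ uniformly from these integers.

Pair each index $c$ having $c_1$ even with $c+(1,-1,0,\dots,0)$. Give the two members of each pair opposite fair signs $\xi_c$, independently across pairs. Set
$$\mathcal U=\{s:|c(s)|>\ell\}\cup\{s:|c(s)|=\ell,\ \xi_{c(s)}=1\}.$$
Its indicator is nondecreasing, because increasing $s$ either keeps the index or raises the level. Since $E\lfloor x-\zeta_k\rfloor=x-1$,
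$$\varpi(s)=\Big(\sum_ks_k/h+\tfrac12\Big)\Big/L.$$
We may therefore take $C_1=1$.

Call a pair *active* if it has level $\ell$ and both its cells lie in the core. Let $\eta=\xi_c$ on the cells of active pairs, and $\eta=0$ elsewhere.

**Conditions 2 and 3.** There are $O(M^{d-1})$ active cells, so $\int_I|\eta|\lesssim\delta^d/M$. This gives $|\int_I\eta\psi|\lesssim h\delta^d$. The pairing and the Lipschitz property of $m$ give $|\int_I\eta m|\lesssim h\delta^d$. Condition 2 follows.

The indices of a point in two independent grids differ by at most one in each coordinate. Thus $X_I=0$ unless $|\ell-\ell'|\le d$, an event of probability $O(1/M)$.

Given everything except the signs of the first copy, $X_I$ is a sum of $O(M^{d-1})$ independent signs with coefficients $O(Nh^d)$. The squared coefficients sum to $O(\delta^{d-1}h^{d-3})=o(1)$. Therefore
$$\sum_I(Ee^{2X_I}-1)\lesssim\delta^{-d}M^{-1}\delta^{d-1}h^{d-3}=h^{d-2}/\delta^2\to0,$$
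which is condition 3.

**Producing a prescribed direct effect.** On an active cell, $1_{\mathcal U}=(1+\xi_c)/2$. Hence
$$E\{\eta(s)\psi(s)\}=\tfrac b2P(s\text{ lies in an active cell})\le b/(2L).$$
Equality holds when $s$ is more than $2h$ inside the core.

Given bounded functions $e_0$ and $e_1$, let $A_a$ on $I$ be $2L/(b\sqrt N)$ times the average of $e_ap$ over $I$. For fixed $\varepsilon$, a large enough $C_0$ ensures $|A_a|\le\frac12\inf p$. Averages over cubes converge in $L^2$ as $\delta\to0$. Thus, with $C$ independent of $\varepsilon$ and $C_0$,
$$|e_{aN}|\le C,\qquad\limsup_N\int(e_{aN}-e_a)^2\le C\varepsilon.\tag{6}$$
In particular, condition 1 holds.

**Proof of Theorem 2 for $d\ge3$.** Take $e_0=0$ and $e_1=-2\tau$. By (6), the limit superior in condition 4 is $-\tau+O(\sqrt\varepsilon)$, which is negative for small $\varepsilon$. Since $\pi=0$, the law $\bar{\mathbb P}$ is the alternative itself. Lemma 3 gives the result. ∎

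**Proof of Theorem 3.** Fix $t>\tau/\sigma_\pi^2$. Use the marker densities (5), and take $e_a=-(2a-1)tv/\pi$. The limit superior in condition 4 is $\tau-t\sigma_\pi^2+O(\sqrt\varepsilon)$, which is negative for small $\varepsilon$. By Lemma 3, a valid test has limiting level at most $\alpha$ under $\bar{\mathbb P}$.

Compare $\bar{\mathbb P}$ with the alternative as in Appendix C.1, passing to subsequences as needed. The marker and outcome perturbations are orthogonal, so
$$s^2=2t^2\operatorname{var}_pm+2\pi E_p(t^2v/\pi^2)+O(\sqrt\varepsilon)=t^2\sigma_\pi^2+O(\sqrt\varepsilon).$$
The limiting power is at most $\Phi(s-z)$. Let $\varepsilon\downarrow0$, and then let $t\downarrow\tau/\sigma_\pi^2$. ∎

## E Lower Bound for Two Markers

With two markers, the hidden bias must be accumulated over many scales. Take $\pi=0$, $\varepsilon=1/4$, $A_0=0$ and $A_1=\frac12\inf p$. For a large constant $C_0$, put
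$$J=\lfloor\tfrac14\log_2N\rfloor,\qquad\vartheta=\frac1{2\sqrt J},\qquad\mu=C_0J^{-3/4}.$$
Since $n=o(J^{9/2})$, we can choose $\delta\to0$ with $J^{-3/2}\ll\delta\ll(n+1)^{-1/3}$. Condition 1 of Lemma 3 then holds.

**A random boundary.** Measure $s$ from the centre of a square, and use the coordinates
$$x=\tfrac12+20(s_1-s_2)/\delta,\qquad y=20(s_1+s_2)/\delta.$$
The core contains $[0,1]\times[-4,4]$, and $ds$ is a constant multiple of $\delta^2dx\,dy$. If $f$ is 1-Lipschitz, the indicator of $\{y\ge f(x)\}$ is nondecreasing in $s$.

Let $B$ range over the dyadic subintervals of $[0,1)$ of lengths $|B|=1,\frac12,\dots,2^{1-J}$. Let $h_B(x)$ be the distance from $x$ to $\mathbb R\setminus B$. Draw $y_0$ and all $\xi_B$ uniformly from $[-1,1]$, and $y_1$ uniformly from $[-\frac14,\frac14]$, all independently. On $B$, define the affine function
$$f_B(x)=y_0+y_1x+\vartheta\sum_{B'\supsetneq B}\xi_{B'}h_{B'}(x).$$
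Call $B$ *live* if the slope of $f_{B'}$ is within $\frac12$ of $y_1$ for every $B'\supseteq B$. By Kolmogorov's maximal inequality, each $B$ is live with probability at least $2/3$. Put
$$f=y_0+y_1x+\vartheta\sum_{B\text{ live}}\xi_Bh_B,\qquad f^\circ=y_0+y_1x+\vartheta\sum_B\xi_Bh_B.$$
On $B$ we have $|f^\circ-f_B|\le\vartheta|B|$. The same bound holds for $f$ when $B$ is live.

For large $N$, $f$ is 1-Lipschitz. Extend it continuously by constants outside $[0,1]$, and set $\mathcal U=\{y\ge f(x)\}$. Since $y_0$ is uniform and independent of $f-y_0$, the function $\varpi$ has the required Lipschitz bound, with an absolute constant $C_1$.

**The marker perturbation.** Let $G(u)$ equal $1$ for $|u|\le1$, $-1$ for $1<|u|\le2$, and $0$ otherwise. Let
$$\mathcal X=\{x\in[0,1):h_B(x)\ge|B|/J^2\text{ for all }B\ni x\},$$
which has measure at least $1-2/J$. Define
$$\varphi_B(x,y)=\frac{1_B(x)}{\sqrt\vartheta\,|B|}\,G\Big(\frac{y-f_B(x)}{\vartheta|B|}\Big),\qquad\eta=\frac{\mu}{\delta\sqrt N}\,1_{\mathcal X}(x)\sum_{B\text{ live}}\xi_B\varphi_B.$$
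This function is supported in the core, has expectation zero, and integrates to zero in $y$. Also $\sup|\eta|\to0$, because $2^J\le N^{1/4}$.

**Conditions 2 and 4.** For $|u|\le1$ we have $\int_u^\infty G=-u$. Hence, for live $B$,
$$\int_{\mathcal U}1_{\mathcal X}\varphi_B\,dx\,dy=-\frac1{\sqrt\vartheta\,|B|}\int_{B\cap\mathcal X}(f-f_B)\,dx.\tag{7}$$
This is at most $\sqrt\vartheta|B|$ in absolute value. Since $\sum_B|B|=J$ and $\mu J\sqrt\vartheta\asymp C_0$, we get $b|\int_{\mathcal U}\eta\,ds|\lesssim\delta^2N^{-1/2}$.

The function $m-b\varpi$ is $O(\delta)$-Lipschitz in $y$. Since $\varphi_B$ integrates to zero in $y$, the integral of $1_{\mathcal X}\varphi_B(m-b\varpi)$ over $(x,y)$ is $O(\delta|B|^2)$. Summing over $B$ completes the proof of condition 2.

For $x\in B$,
$$E[\xi_B1\{B\text{ live}\}\{f(x)-f_B(x)\}]=\tfrac13\vartheta h_B(x)P(B\text{ live}).$$
At each of the $J$ lengths, $\sum_B|B|^{-1}\int_{B\cap\mathcal X}h_B\ge\frac14-\frac1J$. Using (7) and summing over the $\delta^{-2}$ squares gives
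$$\int e_{1N}p_1\le-c\,C_0,$$
with $c>0$ independent of $C_0$. Condition 4 holds for large $C_0$.

**The variance of $X_I$.** Write $X=X_I$, and use primes for the second copy. For a bounded deterministic $\tilde w$ that vanishes when $x\notin\mathcal X$,
$$X=\mu^2\sum_{B,B'}\xi_B\xi'_{B'}\int\varphi_B\varphi'_{B'}\tilde w\,dx\,dy.\tag{8}$$
The sum is over intervals that are live in their respective copies. Only nested pairs contribute.

The terms $\xi_B1\{B\text{ live}\}\varphi_B$ are uncorrelated. The covariance operator of their sum is therefore dominated by $\sum_BE(\varphi_B\otimes\varphi_B)$. Comparing Hilbert–Schmidt norms yields
$$EX^2\lesssim\mu^4\sum_{B,B'}E\langle\varphi_B,\varphi'_{B'}\rangle^2,$$
where the sum now runs over all pairs.

Let $B\subseteq B'$ have lengths $l\le l'$. Put $G_*(u)=\int G\{y/(\vartheta l)\}G\{(y+u)/(\vartheta l')\}\,dy$. Then
$$\langle\varphi_B,\varphi'_{B'}\rangle=\frac1{\vartheta ll'}\int_BG_*(u_0+u_1x)\,dx,$$
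where $u_0+u_1x=f_B(x)-f'_{B'}(x)$.

The pair $(u_0,u_1)$ has density at most 1, because of $(y_0,y_1)$. Integrate over $(u_0,u_1)\in\mathbb R^2$, and apply Plancherel's identity in each variable. With hats denoting Fourier transforms,
$$E\langle\varphi_B,\varphi'_{B'}\rangle^2\lesssim\frac{l}{(\vartheta ll')^2}\int\frac{|\hat G_*(\omega)|^2}{|\omega|}\,d\omega=\vartheta^2l\int\frac{|\hat G(\vartheta l\omega)\hat G(\vartheta l'\omega)|^2}{|\omega|}\,d\omega\lesssim\frac{\vartheta^2l^2}{l'}.$$
The last step uses $\hat G\in L^2$ and $|\hat G(u)|^2\lesssim|u|$, which holds because $\int G=0$. Summing over nested pairs gives
$$EX^2\lesssim\mu^4\vartheta^2J\lesssim\mu^4.\tag{9}$$

**Condition 3.** Reveal $y_0,y_1,y_0',y_1'$ first. Then reveal the pairs $(\xi_B,\xi_B')$ in depth-first order, each interval before its subintervals. Assign each term of (8) to the smaller of its two intervals. This writes $X$ as a sum of martingale differences $x_B$. Let $W$ be the sum of their conditional variances, so that $EW=EX^2$.

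For $B\subseteq B'$ with lengths $l\le l'$, put
$$q(B,B')=\frac1l\int_{B\cap\mathcal X}1\{|f^\circ-f^{\circ\prime}|\le6\vartheta l'\}\,dx\le1.$$
The supports of $\varphi_B$ and $\varphi'_{B'}$ can meet above $x$ only when this indicator equals 1. Hence $|\int\varphi_B\varphi'_{B'}\tilde w|\lesssim(l/l')q(B,B')$, and the same holds with the copies exchanged. By Cauchy–Schwarz,
$$|x_B|\lesssim\mu^2,\qquad x_B^2\lesssim\mu^4\sum_{B'\supseteq B}(l/l')^{3/2}q(B,B').\tag{10}$$

At any stage, the unrevealed intervals are the subintervals of at most $J+1$ maximal ones. Let $B_0$ be one of these. Integrating over the unrevealed $\xi_{B_0}$ gives, for $x\in B_0$,
$$P\{|f^\circ(x)-f^{\circ\prime}(x)|\le6\vartheta l'\mid\text{past}\}\le6l'/h_{B_0}(x).$$
By the definition of $\mathcal X$, $\int_{B_0\cap\mathcal X}dx/h_{B_0}(x)\le4\log J$. So, for fixed $l\le l'$, the sum of $q(B,B')$ over $B\subseteq B_0$ has conditional expectation $\lesssim(l'/l)\log J$.

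Insert this in (10), and sum over $l'$, $l$ and $B_0$. At every stage, the remaining part of $W$ has conditional expectation at most
$$c_N=C\mu^4J^2\log J=O\{(\log J)/J\}\to0.$$
We now use Khas'minskii's argument. Expand $W^k$ as at most $k!$ times a sum of time-ordered products of conditional variances, and remove the last factor repeatedly by conditioning. This gives $EW^k\le k!\,c_N^{k-1}EW$. By (9), $Ee^{16W}\le1+O(\mu^4)$.

For large $N$ we have $|4x_B|\le1$, so the inequality $e^u\le1+u+u^2$ yields $Ee^{4X-16W}\le1$. By Cauchy–Schwarz,
$$Ee^{2X}\le(Ee^{16W})^{1/2}\le1+O(\mu^4).$$
Summing over the squares,
$$\sum_I(Ee^{2X_I}-1)\lesssim\mu^4/\delta^2\lesssim(\delta^2J^3)^{-1}\to0.$$

All four conditions of Lemma 3 hold, and $\bar{\mathbb P}$ is the alternative because $\pi=0$. This proves Theorem 2 for $d=2$. ∎
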